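\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
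\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Existence of solutions to the self-consistent GW equations for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hedin's GW equations are a standard tool of electronic structure theory, but an existence result for molecules is available only when the screening is frozen and the coupling is small. We prove that the fully self-consistent GW equations have a solution for every neutral or positively charged molecule in $\R^3$, at zero temperature and with the physical Coulomb interaction. No spectral gap is assumed. The solution is obtained from a new minimum principle. As part of the proof, we show that its energy satisfies a Lieb--Oxford inequality.
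\end{abstract}

\section{Introduction}

The energies needed to add an electron to a molecule, or to remove one, can be read from its one-body Green's function $G$. In 1965, Hedin \cite{Hedin} proposed to approximate $G$ by a solution of a closed nonlinear system, which in imaginary time reads schematically
\begin{equation}\label{eq:hedin}
P=GG,\qquad W=v_c+v_cPW,\qquad \Sigma_{xc}=-GW,\qquad G^{-1}=G_{\mathrm{Hartree}}^{-1}-\Sigma_{xc}.
\end{equation}
Here $v_c$ is the Coulomb interaction. The first two equations are the particle-hole random phase approximation (phRPA), built on the unknown $G$ instead of a mean-field Green's function. System \eqref{eq:hedin} is routinely solved numerically. To our knowledge, it has not been shown to have a solution for any molecule. We show that it has one whenever the number of electrons does not exceed the nuclear charge.

Our starting point is the analysis of the phRPA energy of H$_2$ by Dupuy and Thicke \cite{DT}. They observed that the symmetrized response operator has a sign, and that Hardy's inequality makes it Hilbert--Schmidt. They also found that a transition whose gap closes leaves a finite term in the energy, although it disappears from the response at every nonzero frequency. This is what is needed for \eqref{eq:hedin}, where the gap of $G$ is not under control. It allows us to define the equations and the energy for an arbitrary Green's function, and to take limits using bounds on the density alone.

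The second ingredient is new. We introduce a class of trial states on which the energy is linear in the one-body Hamiltonian and in the interaction, as it is for wave functions. We then show that a minimizer solves \eqref{eq:hedin}. The trial states can be localized and recombined, so that electrons can be prevented from escaping to infinity by an energy comparison.

\subsection{Short review on self-consistent Green's functions}

The closest earlier work is that of Canc\`es, Gontier and Stoltz \cite{CGS}. They leave the update of $W$ aside as difficult to analyze, and consider the GW$^0$ equations, in which $W$ is frozen at its value for a gapped reference system. After multiplying the self-energy by a parameter $\lambda$, they prove that for small $\lambda$ there is a unique solution near the reference Green's function \cite[Theorem 74]{CGS}. For discretized GW equations, the multiplicity of solutions and the branch selected at weak coupling are studied in \cite{TDSG}. It is also known that iterating \eqref{eq:hedin} preserves the positivity of spectral functions \cite{SPUL}. Non-perturbative existence results are available for other Dyson equations, such as those with a linear self-energy acting at a fixed frequency \cite{HRS}, or a dynamical mean-field approximation of finite Hubbard models \cite{CKP}.

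For the Hartree--Fock and Kohn--Sham models, existence for neutral molecules and positive ions is proved by minimization \cite{LS,AC}. The solutions of \eqref{eq:hedin} are formally stationary points of the Luttinger--Ward and Klein functionals. However, they are not known to minimize the former, and they are saddle points of the latter \cite{IB}. We do not use these functionals.

Several known ideas guided our construction. Equations of GW type describe large-$n$ limits of quantum models \cite{ES}, and such limits are expected to be classical Hamiltonian systems \cite{Yaffe}. The time-dependent GW equations conserve energy \cite{BK}, and a self-energy can be represented by auxiliary orbitals \cite{BE}. The passage from minimality to a spectral condition is modeled on the passivity argument of Pusz and Woronowicz \cite{PW}. No result of these five papers is used in the proofs. Section~\ref{sec:binding} uses Lieb's maximal function argument \cite{Lieb}, the decomposition of Fefferman and de la Llave \cite{FL}, and concentration-compactness \cite{Lions}.

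\subsection{Structure of the paper}

In Section~\ref{sec:equations}, we show that the GW equations are well defined without a gap, and we state the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:principle}, we prove the minimum principle in a finite basis. In Section~\ref{sec:binding}, we prove the Lieb--Oxford inequality and show that minimizing sequences do not lose electrons. In Section~\ref{sec:limit}, we remove the basis and prove Theorem~\ref{thm:main}.

\section{Formulation of the GW equations}\label{sec:equations}

We fix nuclei of charges $z_k>0$ at finitely many points $R_k\in\R^3$, and set
\[
h=-\tfrac12\Delta-\sum_k\frac{z_k}{|x-R_k|},\qquad Z=\sum_k z_k .
\]
The operator $h$ acts on $L^2=L^2(\R^3)$. Each orbital carries $q$ spin states: $q=2$ is the usual spin-restricted model, and $q=1$ is the spinless model of \cite{CGS}.

Scalar products are antilinear in the first argument. For operators, $\langle A,B\rangle=\tr A^*B$ and $\|A\|_1$ is the trace norm. An operator is \emph{real} if it commutes with complex conjugation. Operator-valued measures on $[0,\infty)$ are written in sans-serif, and their Laplace transforms in italics:
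\[
G(\tau)=\int e^{-\tau E}\dd\sG(E),\qquad \tau\ge0 .
\]
By Bernstein's theorem, every continuous completely monotone function on $[0,\infty)$ is the Laplace transform of a finite positive measure. Pointwise convergence on $[0,\infty)$ of such transforms to another one implies narrow convergence of the measures \cite[Chapter 1]{SSV}. By polarization, we apply both facts to operators, in the weak operator topology.

\subsection{Green's functions}

A \emph{basis} is a finite-dimensional subspace $\fh\subset C_c^\infty(\R^3)$ spanned by real functions. Its orthogonal projector is $P_\fh$.

\begin{definition}[Green's function]
A Green's function is a pair $\sG=(\sG_+,\sG_-)$ of measures on $[0,\infty)$, with values in the real nonnegative operators on $L^2$, such that
\[
G_+(0)+G_-(0)=\id,\qquad \tr\big((1-\Delta)\gamma\big)<\infty,\quad\text{where }\gamma=G_-(0).
\]
For a Green's function \emph{in the basis} $\fh$, the identity is replaced by $P_\fh$. For $z\in\C\setminus\R$, we set
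\begin{equation}\label{eq:lehmann}
\wt G(z)=\int\frac{\dd\sG_+(E)}{z-E}+\int\frac{\dd\sG_-(E)}{z+E}.
\end{equation}
\end{definition}

This is the Lehmann representation, with energies measured from the chemical potential. The function $\wt G$ determines the particle part $\sG_+$ and the hole part $\sG_-$, except for the way in which they share a possible atom at $E=0$. That freedom is the usual fractional occupation of the Fermi level.

The density is $\rho(x)=q\gamma(x,x)$. By the Hoffmann-Ostenhof inequality $\|\nabla\sqrt\rho\|_{L^2}^2\le q\tr(-\Delta\gamma)$, it belongs to $L^1\cap L^3$. With $v_cf=f\star|\cdot|^{-1}$, the Fock operator is
\begin{equation}
F=h+v_c\rho-\frac{\gamma(x,x')}{|x-x'|},
\end{equation}
where the last term is an integral kernel. By Hardy's inequality $\|f/|\cdot|\|_{L^2}\le2\|\nabla f\|_{L^2}$, the second term is bounded and the third is Hilbert--Schmidt. Hence $F$ is self-adjoint on $H^2$.

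\subsection{Forms dominated by the density}

Let $\cV\subset L^6$ be the space of real potentials in $\dot H^1(\R^3)$, with $\langle a,b\rangle_\cV=\frac1{4\pi}\int\nabla a\cdot\nabla b$. Then $\langle a,v_cf\rangle_\cV=\int af$. We identify bounded symmetric forms on $\cV$ with operators on $\cV$. Since $v_c^{1/2}$ is unitary from real $L^2$ to $\cV$, this amounts to the symmetrization $\chi\mapsto(v_c^{1/2})^*\chi v_c^{1/2}$ of \cite{DT}.

Define $\iota_\rho:\cV\to L^2$ and $U_\rho:L^2\to L^2\otimes L^2$ by
\[
\iota_\rho a=\sqrt\rho\,a,\qquad (U_\rho f)(x,x')=\frac{f(x)\sqrt{\rho(x')}}{|x-x'|},
\]
and let $K_\rho=\iota_\rho^*\iota_\rho$, so that $K_\rho(a,b)=\int\rho ab$. Hardy's inequality gives
\begin{equation}\label{eq:U}
\|U_\rho f\|\le2\min\big(\|\nabla\sqrt\rho\|_{L^2}\|f\|_{L^2},\ \|\sqrt\rho\|_{L^2}\|\nabla|f|\|_{L^2}\big).
\end{equation}
The next lemma is the Hilbert--Schmidt argument of \cite{DT}, with the orbitals replaced by $\sqrt\rho$.

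\begin{lemma}\label{lem:HS}
The operator $\iota_\rho$ is compact. If $0\le Q\le cK_\rho$, there is a unique operator $0\le Q^\sharp\le c$ on $L^2(\{\rho>0\})$ such that $Q=\iota_\rho^*Q^\sharp\iota_\rho$, and
\[
\|Q\|_\HS\le 2c\,\|\sqrt\rho\|_{L^2}\|\nabla\sqrt\rho\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The range of $\iota_\rho$ is dense in the real functions of $L^2(\{\rho>0\})$, which gives $Q^\sharp$. Moreover $\|Q\|_\HS\le c\|K_\rho\|_\HS=c\|\iota_\rho\iota_\rho^*\|_\HS$. The last operator has the kernel $\sqrt{\rho(x)\rho(x')}/|x-x'|$, and we apply \eqref{eq:U} to $f=\sqrt\rho$.
\end{proof}

For such a form $Q$ and a bounded operator $G$ on $L^2$, we set
\begin{equation}
G\odot Q=U_\rho^*(G\otimes Q^\sharp)U_\rho .
\end{equation}
Formally, this operator has the kernel $G(x,x')\,Q(|\cdot-x|^{-1},|\cdot-x'|^{-1})$.

Given a basis $\fh$, we choose an orthonormal basis $(a_\alpha)$ of $\cV$ such that only finitely many of the operators $A_\alpha=P_\fh a_\alpha P_\fh$ are nonzero. For real $f,f'\in\fh$, we have $v_c(ff')=\sum_\alpha\langle f,A_\alpha f'\rangle a_\alpha$. Therefore, if $G=P_\fh GP_\fh$,
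\begin{equation}\label{eq:odotbasis}
P_\fh(G\odot Q)P_\fh=\sum_{\alpha,\beta}Q(a_\alpha,a_\beta)\,A_\alpha GA_\beta .
\end{equation}

\subsection{Well-posedness of the screening and of the self-energy}

\begin{proposition}\label{prop:welldefined}
Let $\sG$ be a Green's function, possibly in a basis.
\begin{enumerate}
\item The form $K(\tau)(a,b)=q\tr\big(aG_+(\tau)bG_-(\tau)\big)$ is the Laplace transform of a positive measure $\sK$, and $K(0)\le K_\rho$. For $\omega\neq0$,
\begin{equation}\label{eq:Ktilde}
0\le\wt K(\omega):=\int\frac{2E}{E^2+\omega^2}\dd\sK(E)\le\frac{K_\rho}{|\omega|}.
\end{equation}
\item There is a unique positive measure $\sD$ with $\sD(\{0\})=0$ such that
\begin{equation}\label{eq:Dtilde}
\wt D(\omega):=\wt K(\omega)\big(\id+\wt K(\omega)\big)^{-1}=\int\frac{2E}{E^2+\omega^2}\dd\sD(E).
\end{equation}
Moreover,
\begin{equation}\label{eq:split}
\cC:=K(0)-D(0)=\sK(\{0\})+\frac1{2\pi}\int_\R\wt K(\omega)^2\big(\id+\wt K(\omega)\big)^{-1}\dd\omega\ \ge0 .
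\end{equation}
\item The functions $S_\pm(\tau)=G_\pm(\tau)\odot D(\tau)$ are the Laplace transforms of positive measures $\sS_\pm$, and $S_+(0)+S_-(0)\le U_\rho^*U_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $0\le K(\tau)(a,a)\le q\tr(a\gamma a)=K_\rho(a,a)$. This function of $\tau$ is continuous and completely monotone, by Leibniz' rule for bounded $a$ and by density in general. This proves the first assertion.

Consider $\wt K$ as an analytic function of $s=\omega^2\in\C\setminus(-\infty,0]$. For $\Im s>0$, its numerical range lies in the sector $\{-\arg s\le\arg\le0\}$. Hence $\id+\wt K$ is invertible and $\Im\wt D\le0$. For $s>0$, we have $0\le\wt D\le\id$ and $\wt D\le\wt K$. Thus $\wt D(a,a)$ is a Stieltjes function of $s$ \cite[Chapter 7]{SSV}, that is, it has the form $c+\int_{[0,\infty)}(t+s)^{-1}\dd\nu(t)$ with $c,\nu\ge0$. The two upper bounds give $\nu(\{0\})=0$ and $c=0$. Setting $t=E^2$ yields \eqref{eq:Dtilde}. Equation \eqref{eq:split} follows because $\int_\R 2E(E^2+\omega^2)^{-1}\dd\omega$ equals $2\pi$ for $E>0$ and vanishes for $E=0$.

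In particular $D(0)\le K_\rho$, so $S_\pm$ is well defined and $D(0)^\sharp\le\id$. Complete monotonicity follows again from Leibniz' rule.
\end{proof}

The correlation self-energy $\wt\Sigma(z)$ is defined from $(\sS_+,\sS_-)$ by formula \eqref{eq:lehmann}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Sigmabound}
|\langle f,\wt\Sigma(z)f'\rangle|\le|\Im z|^{-1}\|U_\rho f\|\,\|U_\rho f'\| .
\end{equation}

\begin{definition}[GW equations]
A Green's function solves the GW equations with chemical potential $\mu\in\R$ if
\begin{equation}\label{eq:GW}
\wt G(z)=\big(z+\mu-F-\wt\Sigma(z)\big)^{-1}\qquad\text{for all }z\in\C\setminus\R .
\end{equation}
In a basis $\fh$, the operator in parentheses is compressed to $\fh$ and inverted there.
\end{definition}

\begin{remark}[Comparison with the usual notation]
For $\tau>0$, the imaginary-time Green's function equals $-G_+(\tau)$ at time $\tau$ and $G_-(\tau)$ at time $-\tau$. The polarizability in \eqref{eq:hedin} is therefore $P=-K(|\tau|)$. Equation \eqref{eq:Dtilde} is the equation for $W$, with $W-v_c=-v_c\wt Dv_c$. The self-energy $-GW$ is the sum of the exchange term in $F$ and of $\wt\Sigma$. The Hartree, exchange and screening terms are all computed from the unknown $\sG$.
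\end{remark}

\subsection{The existence theorem}

We define the exchange-correlation form and the energy by
\begin{equation}\label{eq:energy}
\cX(a,b)=q\tr(a\gamma b\gamma)+\cC(a,b),\qquad
\cE=q\tr(h\gamma)+\tfrac12\langle\rho,v_c\rho\rangle-\tfrac12\tr\cX,
\end{equation}
where the last trace is taken in $\cV$. Thus $\cE$ is the Hartree--Fock energy of $\gamma$ minus $\frac12\tr\cC$. The integral in \eqref{eq:split} gives the usual Galitskii--Migdal correlation energy. The term $\sK(\{0\})$ can only occur if the Fermi level is fractionally occupied. It is the counterpart of the rank-one term that survives in the dissociation limit of \cite{DT}.

\begin{theorem}[Existence of self-consistent GW solutions]\label{thm:main}
Let $0<N\le Z$. There exist $\mu\le0$ and a Green's function $\sG$ with $\int\rho=N$ that solves the GW equations \eqref{eq:GW}. Its energy is finite and equal to the infimum $I(N)$ defined in \eqref{eq:I}. Moreover,
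\[
0\le\tr\cX\le C\int_{\R^3}\rho^{4/3}
\]
with a universal constant $C$.
\end{theorem}

\section{A minimum principle in a finite basis}\label{sec:principle}

\subsection{The trial states}

In the next definition, $\fh$ is any finite-dimensional complex Hilbert space. Let $\cK=\cK_+\oplus\cK_-$ and $\cB$ be complex Hilbert spaces, not necessarily separable. Let $P_\pm$ be the projectors onto $\cK_\pm$, and let $\cP$ be the space of trace-class operators $p$ on $\cK$ with $p=P_+pP_-$.

\begin{definition}[States]
A state $\sigma$ on $\fh$ consists of such spaces, a linear map $u:\fh\to\cK$, a bounded $\R$-linear map $\Phi$ from $\cB$ to the bounded operators on $\cK$, and a bounded $\R$-linear map $\Theta:\cP\to\cB$. Writing $Yp=\frac12(\Theta p+\ii\Theta(\ii p))$ for the antilinear part of $\Theta$, we require
\begin{align}
&u^*u=\id,\qquad u^*\Phi(b)=0,\qquad \Phi(b)^*\Phi(b')=\langle b,b'\rangle P_++\langle b',b\rangle P_-,\tag{S1}\label{S1}\\
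&P_-\big(\Phi(b)+\Phi(b)^*\big)P_+=0,\tag{S2}\label{S2}\\
&\Im\langle\Theta p,\Theta p'\rangle=q\Im\langle p,p'\rangle,\tag{S3}\label{S3}\\
&\langle Yp,b\rangle=q\tr\big(\Phi(b)p\big),\tag{S4}\label{S4}
\end{align}
for all $b,b'\in\cB$ and $p,p'\in\cP$. If $\fh$, $\cK_\pm$ and $\cB$ carry conjugations, we set
\[
J(u,\Phi,\Theta)=\big(\overline u,\ b\mapsto\overline{\Phi(\bar b)},\ p\mapsto\overline{\Theta\bar p}\big),
\]
and we call $\sigma$ \emph{real} if $J\sigma=\sigma$.
\end{definition}

One should think of $\cK_+$, $\cK_-$ and $\cB$ as the spaces of particles, holes and neutral bosonic excitations. The vector $\Phi(b)k$ describes the fermion $k$ accompanied by the boson $b$, and $\Theta$ is the Bogoliubov map of the phRPA. Conditions \eqref{S2} and \eqref{S4} say that the amplitude for creating a particle, a hole and a boson together is the same from the point of view of each of the three.

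For Hermitian operators $A,B$ on $\fh$, we set
\begin{gather*}
\gamma=u^*P_-u,\qquad N(\sigma)=q\tr\gamma,\qquad m(A)=P_+uAu^*P_-,\qquad w(A)=\Theta m(A),\\
\cC(A,B)=q\Re\langle m(A),m(B)\rangle-\Re\langle w(A),w(B)\rangle .
\end{gather*}
Note that
\begin{equation}\label{eq:mm}
\langle m(A),m(B)\rangle=\tr(AB\gamma)-\tr(A\gamma B\gamma),
\end{equation}
and that the last trace is real. If $\fh$ is a basis and $a,b$ are functions, $\cC(a,b)$ stands for $\cC(P_\fh aP_\fh,P_\fh bP_\fh)$. The form $\cX$ and the energy $\cE(\sigma)$ are then given by \eqref{eq:energy}.

\begin{theorem}[Minimum principle]\label{thm:basis}
Let $\fh$ be a basis and $\varphi\in C^1(\R)$. The functional $\cE+\varphi(N(\cdot))$ has a minimizer among the real states on $\fh$. For every minimizer $\sigma$, there is a solution $\sG$ of the GW equations in the basis $\fh$, with $\mu=-\varphi'(N(\sigma))$, which has the same $\gamma$ and $\cC$ as $\sigma$. For $f\in\fh$ and $\lambda\in\R$, it satisfies
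\begin{equation}\label{eq:moment}
\sum_\pm\int(\pm E-\lambda)^2\dd\langle f,\sG_\pm(E)f\rangle\le\|(P_\fh F-\mu-\lambda)f\|^2+\|U_\rho f\|^2 .
\end{equation}
\end{theorem}

The proof has three parts. We first attach to each Hamiltonian a flow on the set of states. We then use these flows as variations, and find that a minimizer evolves with frequencies of a definite sign. Finally, we take the Laplace transform of its equations of motion. We begin with two lemmas on the set of states.

\begin{lemma}\label{lem:bounds}
For every state and all $p,p'\in\cP$,
\begin{equation}\label{eq:ReTheta}
\Re\langle\Theta p,\Theta p'\rangle=q\Re\langle p,p'\rangle+2\Re\langle\Theta p,Yp'\rangle .
\end{equation}
In particular, $\cC(A,B)=-2\Re\langle w(A),Ym(B)\rangle$. Moreover,
\[
\|\Theta p\|\le\sqrt q\,\|p\|_\HS+2\|Yp\|,\qquad\|Yp\|\le q\|p\|_1,\qquad\|Ym(A)\|\le q\|\gamma^{1/2}A\gamma^{1/2}\|_1 .
\]
\end{lemma}

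\begin{proof}
Since $\Theta p'-2Yp'=-\ii\Theta(\ii p')$, identity \eqref{eq:ReTheta} is \eqref{S3} for the pair $(p,\ii p')$. Taking $p'=p$ gives the first bound. The second follows from \eqref{S4} and $\|\Phi(b)\|\le\|b\|$. By \eqref{S2} and $\Phi(b)^*u=0$, we have $P_-\Phi(b)P_+u=P_-\Phi(b)^*P_-u$. Hence
\[
\langle Ym(A),b\rangle=q\tr\big(\Phi(b)^*P_-uAu^*P_-\big).
\]
The third bound follows from the polar decomposition of $P_-u$.
\end{proof}

\begin{lemma}[Operations on real states]\label{lem:operations}
The following assertions hold.
\begin{enumerate}
\item Every real $0\le\gamma\le\id$ comes from a real state with $\cC=0$, which we call uncorrelated.
\item Given real states on $\fh_1$ and $\fh_2$, there is a real state on $\fh_1\oplus\fh_2$ with $\gamma=\gamma_1\oplus\gamma_2$ and $\cC(A,B)=\cC_1(A_{11},B_{11})+\cC_2(A_{22},B_{22})$.
\item Given a real state $\sigma$ on $\fh$ and a real contraction $c:\fh\to\fh'$, there is a real state $c\sigma$ on $\fh'$ with density matrix $c\gamma c^*$ and correlation form $\cC(c^*Ac,c^*Bc)$.
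\item The set of pairs $(\gamma,\cC)$ coming from real states on $\fh$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{S1} means that $u$ and the two maps $k\otimes b\mapsto\Phi(b)k$, defined on $\cK_+\otimes\cB$ and on $\cK_-\otimes\overline\cB$, are linear isometries with mutually orthogonal ranges. Let $\cK^0_\pm$ and $\cB^0$ be auxiliary spaces with conjugations. We give them a common infinite dimension, at least that of the given spaces. All isometries chosen below are $\C$-linear and real.

1. Take $\cK_\pm=\fh\oplus\cK_\pm^0$, $\cB=\cB^0$, $P_+u=(\id-\gamma)^{1/2}$ and $P_-u=\gamma^{1/2}$. Map the two tensor products isometrically into $\cK_+^0$ and $\cK_-^0$ respectively. Let $q^{-1/2}\Theta$ be an isometry for the Hilbert--Schmidt norm. Then $P_\mp\Phi P_\pm=0$ and $Y=0$, so all conditions hold.

2. Take $\cK_\pm=\cK_{1,\pm}\oplus\cK_{2,\pm}\oplus\cK_\pm^0$, $\cB=\cB_1\oplus\cB_2\oplus\cB^0$ and $u=u_1\oplus u_2$. Keep the given isometries on $\cK_{j,+}\otimes\cB_j$, $j=1,2$, and map the orthogonal complement of these subspaces isometrically into $\cK_+^0$. Do the same for holes. Set
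\[
\Theta p=\Theta_1p_{11}+\Theta_2p_{22}+\sqrt q\,\theta(p-p_{11}-p_{22}),
\]
where $\theta$ is an isometry into $\cB^0$. Then \eqref{S1} and \eqref{S3} hold. The maps $P_\mp\Phi P_\pm$ and $Y$ are the direct sums of the given ones, extended by zero. This gives \eqref{S2} and \eqref{S4}, and Lemma~\ref{lem:bounds} gives the formula for $\cC$.

3. Embed $\fh$ isometrically in $\fh'\oplus\fh$ by $f\mapsto(cf,(\id-c^*c)^{1/2}f)$. Put the uncorrelated state with $\gamma=0$ on the complement of the range, apply the second assertion, and restrict $u$ to $\fh'$.

4. By Lemma~\ref{lem:bounds}, $\|\Theta p\|\le3q\|p\|_1$ for all states, so this is a bounded subset of a finite-dimensional space. Given a sequence of real states, let $\cK_\pm$ and $\cB$ be the Hilbert ultraproducts of their spaces along a free ultrafilter. Define $u$, $\Phi$ and the conjugations componentwise, and set
\[
\Theta\sum_{j=1}^r|k_j\rangle\langle l_j|=\Big(\Theta_n\sum_{j=1}^r|k_{j,n}\rangle\langle l_{j,n}|\Big)_n .
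\]
The trace norm of such a sum is a continuous function of the Gram matrices of the vectors. Hence $\Theta$ is well defined, satisfies the same bound, and extends to $\cP$. Each of \eqref{S1}--\eqref{S4}, tested on vectors and finite-rank operators, is an identity between finitely many scalar products, so it passes to the limit. The resulting $(\gamma,\cC)$ is the limit of $(\gamma_n,\cC_n)$ along the ultrafilter.
\end{proof}

\subsection{The flow of a Hamiltonian}

A \emph{Hamiltonian} on $\fh$ is a pair $H=(k,\sum_\alpha\kappa_\alpha A_\alpha\otimes A_\alpha)$, where $k$ and the finitely many $A_\alpha$ are Hermitian and $\kappa_\alpha\in\R$. Any symmetric tensor is allowed in the second component. With $m_\alpha=m(A_\alpha)$ and $w_\alpha=w(A_\alpha)$, define
\begin{align*}
\cE_H&=q\tr(k\gamma)+\tfrac12\sum_\alpha\kappa_\alpha\Big[(q\tr A_\alpha\gamma)^2-q\tr(A_\alpha\gamma A_\alpha\gamma)-\cC(A_\alpha,A_\alpha)\Big],\\
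F_H&=k+\sum_\alpha\kappa_\alpha\big[q\tr(A_\alpha\gamma)A_\alpha-A_\alpha\gamma A_\alpha\big],\\
V&=\sum_\alpha\kappa_\alpha\Phi(w_\alpha)uA_\alpha,\qquad\qquad\cL=uF_Hu^*+Vu^*+uV^* .
\end{align*}
Keeping $\cK_\pm$ and $\cB$ fixed, consider the differential equation
\begin{equation}\label{eq:flow}
\ii\dot u=\cL u,\qquad\ii\dot\Phi(b)=\cL\Phi(b),\qquad\dot\Theta p=2q\sum_\alpha\kappa_\alpha w_\alpha\Im\langle m_\alpha,p\rangle .
\end{equation}
It is given by a polynomial vector field $X_H$ on the real Banach space of all triples $(u,\Phi,\Theta)$. We denote its smooth local flow by $\Psi_t^H$. Both $X_H$ and $\cE_H$ are linear in $H$. When \eqref{S1} holds, the first two equations become
\begin{equation}\label{eq:flow2}
\ii\dot u=uF_H+V,\qquad
\ii\dot\Phi(b)=\sum_\alpha\kappa_\alpha uA_\alpha u^*\big(\langle w_\alpha,b\rangle P_++\langle b,w_\alpha\rangle P_-\big).
\end{equation}
Conjugating \eqref{eq:flow} gives the time-reversal identity
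\begin{equation}\label{eq:reversal}
J\Psi_t^HJ=\Psi_{-t}^{\overline H}.
\end{equation}

\begin{proposition}[Conservation laws]\label{prop:flow}
The flow of a state exists for all times, consists of states, and preserves $N(\sigma)$. On states, for any two Hamiltonians,
\begin{equation}\label{eq:antisym}
X_{H'}\cE_H=-X_H\cE_{H'} .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the constraints.} Since $\cL$ is self-adjoint, $u$ and $\Phi$ are multiplied on the left by the same unitary propagator. This preserves \eqref{S1}. By \eqref{eq:flow2},
\[
P_-\dot\Phi(b)P_+=-\ii\sum_\alpha\kappa_\alpha\langle w_\alpha,b\rangle m_\alpha^*,\qquad
P_+\dot\Phi(b)P_-=-\ii\sum_\alpha\kappa_\alpha\langle b,w_\alpha\rangle m_\alpha,
\]
so \eqref{S2} is preserved. Next, $\dot\Theta=\Theta\Xi$ with $\Xi p=2q\sum_\alpha\kappa_\alpha m_\alpha\Im\langle m_\alpha,p\rangle$. Since $\Im\langle\Xi p,p'\rangle+\Im\langle p,\Xi p'\rangle=0$, the propagator of this equation preserves $\Im\langle\cdot,\cdot\rangle$, and \eqref{S3} is preserved. Finally, $\dot Yp=\ii q\sum_\alpha\kappa_\alpha\langle p,m_\alpha\rangle w_\alpha$. Thus $\langle\dot Yp,b\rangle=q\tr(\dot\Phi(b)p)$, and \eqref{S4} is preserved. The states form a bounded set, so the flow is global on them.

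\textbf{Step 2: the energy.} The Hartree--Fock part of $\cE_H$ has derivative $q\tr(F_H\dot\gamma)=2q\Re\langle\dot u,P_-uF_H\rangle$. For the correlation part, first note that
\[
\sum_\alpha\kappa_\alpha\Re\langle w_\alpha,\dot\Theta m_\alpha\rangle=2q\sum_{\alpha,\beta}\kappa_\alpha\kappa_\beta\Re\langle w_\alpha,w_\beta\rangle\Im\langle m_\beta,m_\alpha\rangle=0
\]
by antisymmetry. By \eqref{eq:ReTheta} and \eqref{S4}, the derivative of the correlation part is therefore
\[
2q\sum_\alpha\kappa_\alpha\Re\tr\big(\Phi(w_\alpha)\dot m_\alpha\big),\qquad \dot m_\alpha=P_+(uA_\alpha\dot u^*+\dot uA_\alpha u^*)P_- .
\]
Write $V=V^++V^-$ with $V^\pm=\sum_\alpha\kappa_\alpha\Phi(w_\alpha)P_\pm uA_\alpha$. Using \eqref{S2} for the second term of $\dot m_\alpha$, this derivative equals
\[
2q\Re\langle\dot u,P_-V^+-P_+V^-\rangle=2q\Re\langle\dot u,P_-V-V^-\rangle .
\]
Adding the two parts, we obtain
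\[
X_H\cE_H=2q\Re\langle\dot u,\ii P_-\dot u\rangle-2q\Re\langle\dot u,V^-\rangle .
\]
The first term vanishes. By \eqref{S1}, the ranges of $u$, $V^+$ and $V^-$ are orthogonal. Hence $\langle\dot u,V^-\rangle=\ii\|V^-\|_\HS^2$, and the second term vanishes too.

Polarizing $X_H\cE_H=0$ in $H$ gives \eqref{eq:antisym}. The flow of $H'=(\id,0)$ only multiplies $u$ by a phase, so it preserves every $\cE_H$. Since $\cE_{H'}=N(\sigma)$, \eqref{eq:antisym} shows that $N(\sigma)$ is conserved.
\end{proof}

\subsection{The spectral condition for minimizers}

Let $\fh$ be a basis. By Lemma~\ref{lem:operations}, the functional of Theorem~\ref{thm:basis} has a minimizer $\sigma$. Let $\mu=-\varphi'(N(\sigma))$ and
\[
H=\Big(P_\fh hP_\fh-\mu,\ \sum_\alpha A_\alpha\otimes A_\alpha\Big),\qquad A_\alpha=P_\fh a_\alpha P_\fh .
\]
Then $\cE_H=\cE-\mu N(\cdot)$ and $F_H=P_\fh(F-\mu)P_\fh$. We write $\Psi_t=\Psi_t^H$.

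We add two real auxiliary orbitals, an empty one $e_+$ and a filled one $e_-$. More precisely, let $\hat\sigma$ be the sum of $\sigma$ and of the uncorrelated state with density matrix $|e_-\rangle\langle e_-|$. It is a real state on $\hat\fh=\fh\oplus\C e_+\oplus\C e_-$, and $ue_\pm\in\cK_\pm$. We extend $H$ by zero. Then $\cE_H$ only depends on the restriction of a state to $\fh$, restriction commutes with $\Psi_t$, and the vectors $ue_\pm$ are constant under $\Psi_t$. We replace $\sigma$ by the restriction of $\hat\sigma$, which has the same $\gamma$ and $\cC$.

\begin{proposition}[Spectral condition]\label{prop:spectral}
There are real nonnegative self-adjoint operators $L_\pm$ on $\cK_\pm$ and $L_0$ on $\cB$ such that, along $\Psi_t\sigma$,
\[
P_\pm u(t)=e^{\mp\ii tL_\pm}P_\pm u(0),\qquad w_t(A)=e^{-\ii tL_0}w_0(A)
\]
for all Hermitian $A$ on $\fh$.
\end{proposition}

\begin{proof}
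\textbf{Step 1: three types of probes.} We couple $\fh$ to the auxiliary orbitals by Hamiltonians $H'$. To each we attach two vector-valued polynomial functions $y$ and $\xi$ of the state on $\hat\fh$. For $f\in\fh$, the probe of type $\pm$ is
\[
H'=\big(\ii|f\rangle\langle e_\mp|-\ii|e_\mp\rangle\langle f|,\ 0\big),\qquad y=P_\pm ue_\mp,\qquad\xi=P_\pm uf .
\]
For $\zeta\in\C$, let $Q_\zeta=\zeta|e_+\rangle\langle e_-|+\bar\zeta|e_-\rangle\langle e_+|$. For Hermitian $A$ on $\fh$, the probe of type $0$ is
\[
H'=\big(0,\ A\otimes Q_\zeta+Q_\zeta\otimes A\big),\qquad y=\frac{w(Q_1)+\ii w(Q_\ii)}{2q},\qquad\xi=\ii\zeta w(A).
\]
The function $y$ only depends on the type. Let $\epsilon=-1$ for type $-$ and $\epsilon=1$ otherwise. We claim:
\begin{enumerate}
\item[(a)] on states, $y$ is invariant under $\Psi_t$, and $y(\hat\sigma)=0$;
\item[(b)] $X_{H'}y=\xi$ at every point of the orbit $\Psi_t\hat\sigma$;
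\item[(c)] on states, $\cE_{H'}=2q\epsilon\Im\langle y,\xi\rangle+r$, where $r=0$ for the types $\pm$, and $r=q^2\tr(A\gamma)\tr(Q_\zeta\gamma)$ for type $0$.
\end{enumerate}

For the types $\pm$, (a) is clear, and (b) holds because $\dot ue_\mp=uf$ under $X_{H'}$. For (c), we use $\cE_{H'}=-2q\Im\langle P_-ue_\mp,P_-uf\rangle$ and $\langle ue_\mp,uf\rangle=0$.

Consider type $0$. Since $AQ_\zeta=0$, equations \eqref{eq:mm} and \eqref{S3} give, on every state,
\begin{equation}\label{eq:commute}
\Im\langle m(A),m(Q_\zeta)\rangle=0,\qquad\Im\langle w(A),w(Q_\zeta)\rangle=0 .
\end{equation}
Under $\Psi_t$, the operator $m(Q_\zeta)$ is constant, and $\dot\Theta m(Q_\zeta)=0$ by \eqref{eq:commute}. Hence $y$ is invariant. On the orbit of $\hat\sigma$, we have $m(Q_\zeta)=\zeta|ue_+\rangle\langle ue_-|$. Thus $qy=Ym(Q_1)$, and $\langle y,b\rangle=\langle ue_-,\Phi(b)ue_+\rangle=0$ by \eqref{S4} and \eqref{S1}. This proves (a).

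On the same orbit, $F_{H'}=q\tr(A\gamma)Q_\zeta$. Moreover $\Phi(b)ue_\pm\in\cK_\pm$, since $P_\mp\Phi(b)ue_\pm=-P_\mp\Phi(b)^*ue_\pm=0$. It follows from \eqref{eq:flow2} that $\dot ue_\pm\in\cK_\mp$ under $X_{H'}$. Hence $\dot m(Q_{\zeta'})=0$ for all $\zeta'$. By \eqref{eq:flow} and \eqref{eq:commute}, we get $\dot w(Q_{\zeta'})=2q\Im(\bar\zeta\zeta')\,w(A)$, which proves (b).

Finally, \eqref{eq:mm} gives $\cE_{H'}=r+\Re\langle w(A),w(Q_\zeta)\rangle$. By \eqref{eq:commute}, we may replace $w(Q_\zeta)$ here by $w(Q_\zeta)+\ii w(Q_{\ii\zeta})=2q\bar\zeta y$. This proves (c).

Combining (a), (c) and \eqref{eq:antisym}, we find on all states
\begin{equation}\label{eq:work}
X_{H'}\cE_H=2q\Re\langle y,\eta\rangle-X_Hr,\qquad\text{where }\eta=\ii\epsilon X_H\xi .
\end{equation}

\textbf{Step 2: variations among real states.} Fix a type. A \emph{list} $\fp$ is a finite family of pairs $(t_j,H_j')$, consisting of a time and a probe of that type. Let $X_\fp$ be the sum of the generators of the flows $s\mapsto\Psi_{-t_j}\Psi_s^{H_j'}\Psi_{t_j}$. It is a smooth vector field near $\hat\sigma$. Each of these flows preserves the closed set of states with particle number $N(\hat\sigma)$. By the Lie--Trotter formula, so does the local flow of $X_\fp$. Set
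\[
\xi_\fp=\sum_j\xi_j(\Psi_{t_j}\hat\sigma),\qquad\eta_\fp=\sum_j\eta_j(\Psi_{t_j}\hat\sigma).
\]
The pairs $(\xi_\fp,\eta_\fp)$ form a complex vector space, since $f$ and $\zeta$ can be multiplied by scalars.

The mirror image of $\fp$ is the list of the $(-t_j,-\overline{H_j'})$. On probes, this operation is $f\mapsto\bar f$ or $(A,\zeta)\mapsto(\overline A,-\bar\zeta)$. By \eqref{eq:reversal} and $J\hat\sigma=\hat\sigma$, it conjugates $\xi_\fp$ and $\eta_\fp$. We call $\fp$ \emph{real} if it equals its mirror image. In that case $\xi_\fp$ and $\eta_\fp$ are real vectors. Also, $X_\fp$ commutes with $J$ by \eqref{eq:reversal}, so its flow preserves real states.

Let $\fp_1,\dots,\fp_n$ be real lists. Starting from $\hat\sigma$, follow the flows of $X_{\fp_1},\dots,X_{\fp_n}$ in turn, each for a time $\delta$. The state moves by $O(\delta)$. The total particle number is constant, so the particle number in $\fh$ changes by
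\[
q\|P_+ue_-\|^2-q\|P_-ue_+\|^2=O(\delta^2).
\]
By the minimality of $\sigma$ and the choice of $\mu$, the change of $\cE_H$ is therefore at least $-o(\delta^2)$.

We now compute this change. By (a) and (b), at time $s\in[0,\delta]$ of the $j$-th stage,
\[
y=\delta\sum_{l<j}\xi_{\fp_l}+s\,\xi_{\fp_j}+O(\delta^2).
\]
Since $\cE_H$ and $y$ are invariant under $\Psi_t$, equation \eqref{eq:work} gives, for the types $\pm$,
\begin{equation}\label{eq:work2}
X_{\fp_j}\cE_H=2q\Re\langle y,\eta_{\fp_j}\rangle+O(\delta^2).
\end{equation}
Integrating and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:passive}
\sum_{j=1}^n\Big\langle\sum_{l<j}\xi_{\fp_l}+\tfrac12\xi_{\fp_j},\ \eta_{\fp_j}\Big\rangle\ge0 .
\end{equation}

\textbf{Step 3: conclusion for the types $\pm$.} For $n=1$, \eqref{eq:passive} reads $\langle\xi_\fp,\eta_\fp\rangle\ge0$. For the sequence $(\fp,\fp',-\fp,-\fp')$, where the sign acts on the probes, it reads $\langle\xi_\fp,\eta_{\fp'}\rangle\ge\langle\xi_{\fp'},\eta_\fp\rangle$. Exchanging $\fp$ and $\fp'$ gives equality. Every pair $(\xi_\fp,\eta_\fp)$ is a complex combination of two pairs coming from real lists. Therefore, for all lists,
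\begin{equation}\label{eq:symmetric}
\langle\xi_\fp,\eta_{\fp'}\rangle=\langle\eta_\fp,\xi_{\fp'}\rangle,\qquad\langle\xi_\fp,\eta_\fp\rangle\ge0 .
\end{equation}
By the first identity, shifting all the times $t_j$ by $t$ preserves the scalar products of the $\xi_\fp$. The shift thus defines a strongly continuous unitary group $e^{-\ii\epsilon tL}$ on their closed span, with $L\xi_\fp=\eta_\fp$. The $\xi_\fp$ form a dense invariant subspace of the domain of $L$, hence a core. It follows that $L$ is real and nonnegative. We extend it by the identity on the orthogonal complement.

\textbf{Step 4: conclusion for type $0$.} By the result for type $-$, $\gamma$ is constant along $\Psi_t\sigma$. Both factors in $X_Hr=q^2\big(X_H\tr(A\gamma)\big)\tr(Q_\zeta\gamma)$ thus vanish on the orbit of $\hat\sigma$. This term is therefore $O(\delta^2)$ in Step 2. Hence \eqref{eq:work2} also holds for type $0$, and Step 3 applies.
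\end{proof}

\subsection{Derivation of the Dyson equations}

It remains to Laplace transform the equations of motion and to exclude static bosons.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Quantities without a time argument are taken at $t=0$. Define the real measures
\[
\sG_\pm(\cdot)=u^*P_\pm\mathbf 1_{(\cdot)}(L_\pm)P_\pm u,\qquad\sD'_{\alpha\beta}(\cdot)=\langle w_\alpha,\mathbf 1_{(\cdot)}(L_0)w_\beta\rangle .
\]
Then $\sG$ is a Green's function in the basis $\fh$, with density matrix $\gamma$. Let $\sK$ and $\sD$ be given by Proposition~\ref{prop:welldefined}, and write them as matrices in the basis $(a_\alpha)$. Since $m_\alpha(t)=e^{-\ii tL_+}m_\alpha e^{-\ii tL_-}$, we have
\[
q\langle m_\beta(s),m_\alpha(t)\rangle=\int e^{-\ii(t-s)E}\dd\sK_{\beta\alpha}(E).
\]

\textbf{Step 1: the screening.} Set $\chi^0(t)=-2\int\sin(tE)\dd\sK(E)$ and $\chi(t)=-2\int\sin(tE)\dd\sD'(E)$. Integrating the equation for $\Theta$ gives
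\begin{equation}\label{eq:volterra}
w_\alpha(t)=\Theta m_\alpha(t)+\sum_\beta\int_0^tw_\beta(s)\,\chi^0_{\beta\alpha}(t-s)\dd s .
\end{equation}
We apply $2\Im\langle w_{\alpha'},\cdot\rangle$ and use \eqref{S3}. This yields $\chi(t)=\chi^0(t)+\int_0^t\chi(s)\chi^0(t-s)\dd s$. Multiplying by $e^{-\omega t}$, $\omega>0$, and integrating, we get
\[
\int\frac{2E}{E^2+\omega^2}\dd\sD'(E)=\wt K(\omega)\big(\id+\wt K(\omega)\big)^{-1}.
\]
Hence $\sD'=\sD$ on $(0,\infty)$.

\textbf{Step 2: the Green's function.} Let $g(t)=u^*u(t)$. We integrate the equation for $\Phi$ in \eqref{eq:flow2}, insert the result in the equation for $u$, and use $u^*\Phi=0$ at time zero. This gives
\[
\ii\dot g(t)=g(t)F_H-\ii\int_0^tg(s)\,\varsigma(t-s)\dd s,\qquad\varsigma(t)=\sum_\pm\int e^{\mp\ii tE}\dd\sS'_\pm(E),
\]
where the measures $\sS_\pm'$ are defined by $S_\pm'(\tau)=\sum_{\alpha,\beta}D'_{\alpha\beta}(\tau)A_\alpha G_\pm(\tau)A_\beta$. For $\Im z>0$, we have $\wt G(z)=-\ii\int_0^\infty e^{\ii zt}g(t)\dd t$. Therefore, on $\fh$,
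\begin{equation}\label{eq:dysonprime}
\wt G(z)\big(z-F_H-\wt\Sigma'(z)\big)=\id,
\end{equation}
with $\wt\Sigma'$ built from $\sS'_\pm$ as in \eqref{eq:lehmann}. The case $\Im z<0$ follows by conjugation.

\textbf{Step 3: the atom $\sD'(\{0\})$ vanishes.} After an orthogonal change of the $a_\alpha$, this matrix is diagonal, with entries $d_\alpha\ge0$. Let $\Gamma=\sG_+(\{0\})+\sG_-(\{0\})$. Multiply \eqref{eq:dysonprime} by $z^2$, let $z\to0$ along the imaginary axis, and take the trace. We obtain
\[
\sum_\alpha d_\alpha\tr(\Gamma A_\alpha\Gamma A_\alpha)=0,
\]
and all terms are nonnegative. Suppose that $d_\alpha>0$, and let $\Pi_\pm^\delta=\mathbf 1_{[0,\delta]}(L_\pm)$. Then
\[
\|\Pi_+^0m_\alpha\Pi_-^0\|_\HS^2\le\tr(\Gamma A_\alpha\Gamma A_\alpha)=0 .
\]

We deduce that $T^{-1}\int_0^Tm_\alpha(t)\dd t\to0$ in trace norm as $T\to\infty$. Indeed, $m_\alpha$ has finite rank, so $\|\Pi_+^\delta m_\alpha\Pi_-^\delta\|_1\to0$ as $\delta\to0$. For the remainder $m'=m_\alpha-\Pi_+^\delta m_\alpha\Pi_-^\delta$, the integral $p=\int_0^\infty e^{-\tau L_+}m'e^{-\tau L_-}\dd\tau$ converges in trace norm. Moreover,
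\[
\int_0^Te^{-\ii tL_+}m'e^{-\ii tL_-}\dd t=-\ii\big(p-e^{-\ii TL_+}pe^{-\ii TL_-}\big),
\]
which is bounded in $T$.

Now pair \eqref{eq:volterra} with $b=\mathbf 1_{\{0\}}(L_0)w_\alpha$. Since $\langle b,w_\beta(s)\rangle=d_\alpha\delta_{\alpha\beta}$, we find
\[
d_\alpha=\Re\langle b,\Theta m_\alpha(t)\rangle-2d_\alpha\int_{(0,\infty)}\frac{1-\cos tE}{E}\dd\sK_{\alpha\alpha}(E)\le\Re\langle b,\Theta m_\alpha(t)\rangle .
\]
Averaging over $t$ gives $d_\alpha\le0$, a contradiction.

\textbf{Step 4: conclusion.} We have shown that $\sD'=\sD$. By \eqref{eq:odotbasis}, equation \eqref{eq:dysonprime} is the GW equation in the basis $\fh$. The correlation form of $\sigma$ is $K(0)-D'(0)$, which is that of $\sG$. Finally, with $L=L_+\oplus(-L_-)$, equation \eqref{eq:flow2} reads
\[
(L-\lambda)uf=u(F_H-\lambda)f+Vf .
\]
The two terms on the right are orthogonal, and $V^*V=P_\fh(S_+(0)+S_-(0))P_\fh$. Taking norms proves \eqref{eq:moment}.
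\end{proof}

\section{Lieb--Oxford inequality and binding}\label{sec:binding}

From now on, a state is a real state on some basis. We write $T(\sigma)=q\tr(-\frac12\Delta\gamma)$, denote by $\cE_0$ the energy without the nuclei, and set
\begin{equation}\label{eq:I}
I(N)=\inf\{\cE(\sigma)\ |\ N(\sigma)=N\}.
\end{equation}
The infimum runs over all bases. Since uncorrelated states are allowed, $I(N)$ is at most the Hartree--Fock energy of any real density matrix with $N$ electrons.

\subsection{The Lieb--Oxford inequality}

Fix a nonzero radial $g\in C_c^\infty(B(0,1))$ with $0\le g\le1$, and let $g_{s,y}=g((\cdot-y)/s)$. By scaling and rotation invariance, as in \cite{FL},
\[
\frac1{|x-x'|}=\int g_{s,y}(x)g_{s,y}(x')\dd\Lambda(s,y),\qquad\dd\Lambda=c_g\,s^{-5}\dd s\dd y,
\]
for some $c_g>0$. Equivalently, $\|a\|_\cV^2=\int\langle a,g_{s,y}\rangle_\cV^2\dd\Lambda$ for $a\in\cV$. Hence, if $Q$ is nonnegative or of finite rank,
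\begin{equation}\label{eq:FL}
\tr Q=\int Q(g_{s,y},g_{s,y})\dd\Lambda .
\end{equation}
We denote by $\cM$ the Hardy--Littlewood maximal operator, which is bounded on $L^p$ for $p>1$. The next proposition is the analogue for our states of the inequality of \cite{Lieb,LO}.

\begin{proposition}[Lieb--Oxford inequality]\label{prop:LO}
Let $\sigma$ be a state. For functions $0\le a,b\le1$, with $n_a=\int\rho a$, we have
\begin{equation}\label{eq:local}
\cX(a,a)\le n_a,\qquad|\cX(a,b)|\le\big(2n_a^{1/2}+5n_a\big)\,n_b .
\end{equation}
Consequently, $\tr\cX\le C\int\rho^{4/3}$ with a universal constant $C$, and
\begin{equation}\label{eq:coercive}
\cE(\sigma)\ge\tfrac12T(\sigma)-C_ZN(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $A=P_\fh aP_\fh$. By \eqref{eq:mm}, $\cX(a,a)=q\tr(A^2\gamma)-\|w(A)\|^2\le n_a$ and $q\|m(A)\|_\HS^2\le n_a$. Lemma~\ref{lem:bounds} gives $\|Ym(A)\|\le n_a$ and $\|w(A)\|\le n_a^{1/2}+2n_a$. Hence $|\cC(a,b)|\le(2n_a^{1/2}+4n_a)n_b$. Since $0\le q\tr(a\gamma b\gamma)\le n_an_b$, this proves \eqref{eq:local}.

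It follows that $\cX(a,a)\le7\min(n_a,n_a^{3/2})$. For $a=g_{s,y}$, we have $n_a\le Cs^3\cM\rho(y)$. By \eqref{eq:FL},
\[
\tr\cX\le C\iint\min\big(s^3\cM\rho(y),(s^3\cM\rho(y))^{3/2}\big)\frac{\dd s}{s^5}\dd y=C'\int(\cM\rho)^{4/3}\le C''\int\rho^{4/3}.
\]
The Lieb--Thirring inequality $\int\rho^{5/3}\le CT$ \cite{LT} and H\"older's inequality bound the last integral by $C(NT)^{1/2}$. By Hardy's inequality, the nuclear attraction is at most $CZ(NT)^{1/2}$. This proves \eqref{eq:coercive}.
\end{proof}

By Lemma~\ref{lem:operations}, two states whose bases have disjoint supports can be added. The energy $\cE_0$ of the sum is the sum of their energies $\cE_0$ plus the repulsion $\langle\rho_1,v_c\rho_2\rangle$. Also, for $0\le t\le1$,
\begin{equation}\label{eq:scaling}
N(\sqrt t\,\sigma)=tN(\sigma),\qquad\cE(\sqrt t\,\sigma)=t^2\cE(\sigma)+(t-t^2)\,q\tr(h\gamma).
\end{equation}

\begin{lemma}\label{lem:lsc}
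If $\limsup N(\sigma_n)\le N$, then $\liminf\cE(\sigma_n)\ge I(N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, we may assume that $\cE(\sigma_n)$ and $T(\sigma_n)$ are bounded. By \eqref{eq:scaling} with $t\to1$, we may then assume $N(\sigma_n)\le N$. We add the missing electrons in an uncorrelated state. After dilating it and moving it far away, it changes the energy by an arbitrarily small amount.
\end{proof}

\subsection{Cutting a state}

For $y\in\R^3$ and $r\ge1$, choose smooth functions $0\le\chi_{\rm in},\chi_{\rm out}\le1$ with $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ and with gradients bounded by a universal constant. We require $\chi_{\rm in}=1$ on $B(y,r)$ and $\chi_{\rm in}=0$ outside $B(y,r+1)$. By Lemma~\ref{lem:operations}, \emph{cutting $\sigma$ at $(y,r)$} produces two states $\chi_{\rm in}\sigma$ and $\chi_{\rm out}\sigma$, on the bases $\chi_{\rm in}\fh$ and $\chi_{\rm out}\fh$. Set
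\[
\nu=\rho\big(1+(\cM\rho)^{1/2}\big),\qquad e_\nu(y,r)=\int_{|x-y|\ge r}\frac{\nu(x)}{1+|x-y|-r}\dd x .
\]

\begin{lemma}[Cost of a cut]\label{lem:cut}
We have
\[
\cE_0(\chi_{\rm in}\sigma)+\cE_0(\chi_{\rm out}\sigma)\le\cE_0(\sigma)+Ce_\nu(y,r).
\]
If $y=0$ and $r\ge1+\max|R_k|$, we also have
\[
\cE(\chi_{\rm in}\sigma)+\cE_0(\chi_{\rm out}\sigma)\le\cE(\sigma)+Ce_\nu(0,r).
\]
The constant only depends on $Z$ and on an upper bound for $N(\sigma)$.
\end{lemma}

\begin{proof}
Let $\theta=\chi_{\rm in}^2$. The exchange-correlation form of $\chi_{\rm in}\sigma$ is $\cX(\theta a,\theta b)$, and similarly for $\chi_{\rm out}\sigma$. By the IMS formula and \eqref{eq:FL}, the change in $\cE_0$ is
\[
\tfrac12\int\big(|\nabla\chi_{\rm in}|^2+|\nabla\chi_{\rm out}|^2\big)\rho-\langle\theta\rho,v_c((1-\theta)\rho)\rangle+\int\cX\big(\theta g_{s,y'},(1-\theta)g_{s,y'}\big)\dd\Lambda(s,y').
\]
The first term is at most $Ce_\nu(y,r)$, and the second is nonpositive. By \eqref{eq:local}, the third is at most
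\[
C\int_{|x-y|\ge r}\rho(x)\int_0^\infty\Big(\int_{B(x,2s)\cap B(y,r+1)}\rho\Big)^{1/2}\frac{\dd s}{s^2}\dd x .
\]
Let $d=|x-y|-r$. The innermost integral vanishes unless $2s\ge d-1$, and it is at most $\min(N(\sigma),Cs^3\cM\rho(x))$. The integral over $s$ is thus at most $C/d$ for $d\ge3$, and at most $C(1+\cM\rho(x)^{1/2})$ for $d<3$. This proves the first inequality.

For the second, $|x-R_k|\ge1+|x|-r$ when $|x|\ge r$. The nuclear attraction of the outer state is therefore at most $Ze_\nu(0,r)$.
\end{proof}

The Coulomb attraction at distance $r$ is of order $1/r$. The next lemma shows that some cuts cost less than that.

\begin{lemma}\label{lem:radius}
If $0\le\nu\in L^1(\R^3)$, then $e_\nu(0,r)\to0$ as $r\to\infty$, and $\liminf_{r\to\infty}r\,e_\nu(0,r)=0$.
\end{lemma}

\begin{proof}
The first claim is clear. By Fubini's theorem and dominated convergence,
\[
\int_1^Le_\nu(0,r)\dd r\le\int\nu(x)\log\big(1+\min(L,|x|)\big)\dd x=o(\log L).
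\]
This is incompatible with a bound $e_\nu(0,r)\ge c/r$, $c>0$, for all large $r$.
\end{proof}

\subsection{Minimizing sequences do not lose electrons}

\begin{proposition}[Binding]\label{prop:binding}
Let $0<N\le Z$. Suppose that $N(\sigma_n)\to N$ and $\cE(\sigma_n)\to I(N)$. Then a subsequence of $(\gamma_n)$ converges in trace norm.
\end{proposition}

\begin{proof}
By \eqref{eq:coercive}, $T(\sigma_n)$ is bounded. Along a subsequence, $\gamma_n$ converges weakly-$*$ to some $\gamma$, and $\rho_n$ converges in $L^1_{\rm loc}$ to its density $\rho$. Let $N'=\int\rho$. If $N'=N$, the traces converge, and so $\gamma_n\to\gamma$ in trace norm. Assume that $N'<N$. We will bring part of the lost charge back and lower the energy below $I(N)$.

\textbf{Step 1: separating the lost charge.} The $\rho_n$ are bounded in $L^1\cap L^3$. Hence the corresponding $\nu_n\le\rho_n+(\cM\rho_n)^{3/2}$ are bounded in $L^1\cap L^2$. For any points $y_n$, a subsequence of $\nu_n(\cdot+y_n)$ converges weakly in $L^2$ to some $\nu\in L^1$. The weight in $e_\nu$ is bounded and vanishes at infinity, so
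\begin{equation}\label{eq:elimit}
e_{\nu_n}(y_n,r)\to e_\nu(0,r)\qquad\text{for every }r .
\end{equation}
Apply this with $y_n=0$. By Lemma~\ref{lem:radius} and a diagonal argument, there are $r_n\to\infty$ such that $e_{\nu_n}(0,r_n)\to0$ and $\int_{B(0,r_n+1)}\rho_n\to N'$. Cutting at $(0,r_n)$ gives states $\sigma_n^{\rm near}$ and $\sigma_n^{\rm far}$ with
\[
\cE(\sigma_n^{\rm near})+\cE_0(\sigma_n^{\rm far})\le I(N)+o(1),\qquad N(\sigma_n^{\rm near})\to N' .
\]
Their densities are at most $\rho_n$, so the cost of further cuts is still controlled by $\nu_n$. Since $N'<Z$, we can fix $\ell>2$ and $c>0$ such that
\begin{equation}\label{eq:ell}
\frac{N'}{\ell-2}-\frac Z{\ell+2}=-2c .
\end{equation}

\textbf{Step 2: extracting two pieces of size $r$.} Let $r$ be large and independent of $n$. Cut $\sigma_n^{\rm near}$ at $(0,r)$, and call the inner piece $\sigma_n^1$. After a further extraction, independent of $r$, one of the following two cases occurs.

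In the first case, there are $\delta>0$ and points $y_n$ with $\int_{B(y_n,1)}\rho_n^{\rm far}\ge\delta$. We cut $\sigma_n^{\rm far}$ at $(y_n,r)$, and call the inner piece $\sigma_n^2$.

In the second case, $\sup_y\int_{B(y,1)}\rho_n^{\rm far}\to0$. Since $(\rho_n^{\rm far})^{1/2}$ is bounded in $H^1$, Lions' lemma \cite{Lions} gives $\rho_n^{\rm far}\to0$ in $L^{4/3}$. By Proposition~\ref{prop:LO}, $\cE_0(\sigma_n^{\rm far})\ge-o(1)$. We discard $\sigma_n^{\rm far}$ and set $y_n=0$. For $\sigma_n^2$, we take the uncorrelated state with $\delta$ electrons in the orbital $r^{-3/2}f(\cdot/r)$, where $f\in C_c^\infty(B(0,1))$ is fixed, real and normalized. Then $\cE_0(\sigma_n^2)\le C_f(\delta r^{-2}+\delta^2r^{-1})$. We choose $0<\delta<\min(1,N-N')$ with $C_f\delta\le c/2$.

In both cases $N(\sigma_n^2)\ge\delta$. Let $\nu\in L^1$ be the weak limit of $\nu_n+\nu_n(\cdot+y_n)$ along a subsequence. By Lemma~\ref{lem:cut} and \eqref{eq:elimit}, the sum of $\cE(\sigma_n^1)$ and of the energies $\cE_0$ of the other retained pieces is at most
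\[
I(N)+Ce_\nu(0,r)+\frac C{r^2}+\frac{c\delta}{2r}+o(1).
\]

\textbf{Step 3: recombining.} Translate $\sigma_n^2$ so that it is supported in a ball of radius $r+1$ whose center is at distance $\ell(r+1)$ from the origin. By \eqref{eq:ell}, its interaction with $\sigma_n^1$ and with the nuclei is at most
\[
\frac{N(\sigma_n^2)}{r+1}\Big(\frac{N'+o(1)}{\ell-2}-\frac Z{\ell+2}\Big)\le-\frac{c\delta}r+o(1).
\]
The outer pieces have compact support. We move them so far away that their interactions are $o(1)$. The sum $\sigma_n'$ of all retained pieces then satisfies $\limsup N(\sigma_n')\le N$ and
\[
\limsup_{n\to\infty}\cE(\sigma_n')\le I(N)+Ce_\nu(0,r)+\frac C{r^2}-\frac{c\delta}{2r}.
\]
By Lemma~\ref{lem:radius}, the right-hand side is less than $I(N)$ for some large $r$. This contradicts Lemma~\ref{lem:lsc}.
\end{proof}

\section{Existence of a solution in the whole space}\label{sec:limit}

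Let $0<N\le Z$. Let $(\fh_n)$ be an increasing sequence of bases whose union is dense in $H^1$. The energy of a state is a finite combination of one- and two-electron integrals of real orthonormal functions spanning its basis. It is continuous when these functions vary in $H^1$. Hence the infimum \eqref{eq:I}, restricted to states on $\fh_n$, converges to $I(N)$.

We apply Theorem~\ref{thm:basis} in $\fh_n$ with $\varphi(t)=n(t-N)^2$. This gives states $\sigma_n$ and solutions $(\sG_n,\mu_n)$ such that
\[
\limsup_{n\to\infty}\big[\cE(\sigma_n)+n(N(\sigma_n)-N)^2\big]\le I(N).
\]
By \eqref{eq:coercive} and Lemma~\ref{lem:lsc}, $T(\sigma_n)$ is bounded, $N(\sigma_n)\to N$ and $\cE(\sigma_n)\to I(N)$. By Proposition~\ref{prop:binding}, we may assume that $\gamma_n\to\gamma$ in trace norm. Then $\gamma$ has finite kinetic energy, $\gamma_n^{1/2}\to\gamma^{1/2}$ in Hilbert--Schmidt norm, and $\sqrt{\rho_n}\to\sqrt\rho$ in $L^p$ for $2\le p<6$. H\"older's and Hardy's inequalities give
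\begin{equation}\label{eq:norms}
\|\iota_{\rho_n}-\iota_\rho\|\to0,\qquad\|U_{\rho_n}-U_\rho\|_{H^1\to L^2\otimes L^2}\to0,\qquad\|F_n-F\|_{H^1\to L^2}\to0 .
\end{equation}
The operators $U_{\rho_n}$ and $F_n-h$ are uniformly bounded on $L^2$. Moreover, $U_\rho$ is compact on $H^1$, because $U_\rho^*U_\rho$ is the multiplication by $\rho\star|\cdot|^{-2}\in L^3$.

\subsection{Limit of the Green's function and of the screening}

\begin{lemma}\label{lem:mu}
The sequence $(\mu_n)$ is bounded.
\end{lemma}

\begin{proof}
Compare $\sigma_n$ with $\sqrt t\,\sigma_n$, and differentiate \eqref{eq:scaling} at $t=1$. Minimality gives
\[
\mu_nN(\sigma_n)\ge2\cE(\sigma_n)-q\tr(h\gamma_n),
\]
so $\mu_n$ is bounded from below.

Fix an integer $k>N$. By the min-max principle, the $k$ lowest eigenvalues of $F_n$ compressed to $\fh_n$ are at most some constant $C_k$, for large $n$. Let $f$ be a normalized eigenvector for one of these eigenvalues $\lambda'$. If $\mu_n>C_k$, then \eqref{eq:moment} with $\lambda=\lambda'-\mu_n$ gives
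\[
(\mu_n-C_k)^2\big(1-\langle f,\gamma_nf\rangle\big)\le\|U_{\rho_n}\|^2 .
\]
If $\mu_n\to\infty$ along a subsequence, we would get $\liminf\tr\gamma_n\ge k>N$ along it, which is impossible.
\end{proof}

We may thus assume that $\mu_n\to\mu$. For $f\in\bigcup_k\fh_k$, the measures $\langle f,\sG_{n,\pm}f\rangle$ have bounded second moments by \eqref{eq:moment}. By density, they are tight for every $f\in L^2$. Along a subsequence, $\sG_{n,\pm}$ therefore converges narrowly to some $\sG_\pm$. The limit is a Green's function with density matrix $\gamma$. Let $\sK$, $\sD$ and $\wt\Sigma$ be associated with it by Proposition~\ref{prop:welldefined}.

The gap of $\sG_n$ may close in the limit, and $\sK$ may acquire an atom at zero. As in \cite{DT}, this does not affect the screening.

\begin{lemma}[Continuity of the screening]\label{lem:continuity}
For $\tau\ge0$ and $z\in\C\setminus\R$, we have $K_n(\tau)\to K(\tau)$, $D_n(\tau)\to D(\tau)$ and $\wt\Sigma_n(z)\to\wt\Sigma(z)$ in the weak operator topology.
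\end{lemma}

\begin{proof}
Write $G_{n,-}(\tau)=\gamma_n^{1/2}O_n\gamma_n^{1/2}$ with $0\le O_n\le\id$. This sequence is relatively compact in trace norm, so it converges to $G_-(\tau)$ in that norm. Since $G_{n,+}(\tau)$ converges weakly, $K_n(\tau)(a,b)\to K(\tau)(a,b)$ for bounded $a,b\in\cV$. The bound $K_n(\tau)\le K_{\rho_n}$ extends this to all of $\cV$. Hence $\sK_n\to\sK$ narrowly, and $\wt K_n(\omega)\to\wt K(\omega)$ weakly for $\omega\neq0$.

By \eqref{eq:Ktilde} and Lemma~\ref{lem:HS}, $\wt K_n(\omega)=\iota_{\rho_n}^*\wt K_n(\omega)^\sharp\iota_{\rho_n}$ with $\|\wt K_n(\omega)^\sharp\|\le1/|\omega|$. The operators $\iota_{\rho_n}$ converge in norm to a compact operator. Therefore $\wt K_n(\omega)$ converges in norm, and so $\wt D_n(\omega)\to\wt D(\omega)$ in norm. Now
\[
D_n(\tau)(a,a)=\frac1{2\pi}\int_\R\cos(\omega\tau)\,\wt D_n(\omega)(a,a)\dd\omega .
\]
On bounded intervals, we use dominated convergence and $0\le\wt D_n\le\id$. The region $|\omega|>\omega_0$ contributes at most
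\[
\frac1{2\pi}\int_{|\omega|>\omega_0}\wt K_n(\omega)(a,a)\dd\omega=\frac2\pi\int\arctan(E/\omega_0)\dd\sK_n(E)(a,a).
\]
By tightness, this is uniformly small for large $\omega_0$. Hence $D_n(\tau)\to D(\tau)$ weakly.

For $f\in H^1$, we have $U_{\rho_n}f\to U_\rho f$. The limit can be approximated by finite sums of vectors $f'\otimes\iota_\rho a$, with $f'\in L^2$ and $a\in\cV$. Since $\iota_{\rho_n}a\to\iota_\rho a$ and $\|D_n(\tau)^\sharp\|\le1$, the matrix elements of $G_{n,\pm}(\tau)\otimes D_n(\tau)^\sharp$ between such vectors converge to those of $G_\pm(\tau)\otimes D(\tau)^\sharp$. Thus $S_{n,\pm}(\tau)\to S_\pm(\tau)$ weakly for all $\tau\ge0$. It follows that $\sS_{n,\pm}\to\sS_\pm$ narrowly, which gives the convergence of $\wt\Sigma_n(z)$.
\end{proof}

\begin{lemma}[Convergence of the energy]\label{lem:energy}
We have $\tr\cX_n\to\tr\cX$ and $\cE(\sG)=I(N)$.
\end{lemma}

\begin{proof}
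By Theorem~\ref{thm:basis} and Lemma~\ref{lem:continuity}, $\cC_n=K_n(0)-D_n(0)$ converges weakly to $\cC$. So $\cX_n(g_{s,y},g_{s,y})$ converges pointwise to $\cX(g_{s,y},g_{s,y})$. By \eqref{eq:local}, its modulus is at most $C(\rho_n\star g_{s,0})(y)^{3/2}$. For fixed $s$, this bound converges in $L^1(\mathrm dy)$. By Young's inequality, its integral is at most $C\min(s^{9/2},s^3)$, which is integrable against $s^{-5}\dd s$. By \eqref{eq:FL} and dominated convergence, $\tr\cX_n\to\tr\cX$.

The nuclear and Hartree terms also converge, and the kinetic energy is lower semicontinuous. Hence $\cE(\sG)\le I(N)$.

For the opposite inequality, let $c_n$ be the convolution with an even nonnegative mollifier in $C_c^\infty$. For a fixed width, the operator $c\Delta c$ is bounded and $-c\Delta c\le-\Delta$. We can therefore let the width tend to zero so slowly that
\[
\limsup_{n\to\infty} T(c_n\sigma_n)\le q\tr(-\tfrac12\Delta\gamma).
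\]
We have $c_n\gamma_nc_n\to\gamma$ in trace norm, and $\|(c_nac_n-a)\gamma_n^{1/2}\|_\HS\to0$ for bounded $a$. Lemma~\ref{lem:bounds} gives
\[
|\cC_n(A,B)|\le C\|A\gamma_n^{1/2}\|_\HS\|B\gamma_n^{1/2}\|_\HS .
\]
Hence the correlation forms of $c_n\sigma_n$ also converge to $\cC$ on each $g_{s,y}$. The first part of the proof applies to these states and yields $\limsup\cE(c_n\sigma_n)\le\cE(\sG)$. By Lemma~\ref{lem:lsc}, $I(N)\le\cE(\sG)$.
\end{proof}

\subsection{Limit of the Dyson equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Green's function $\sG$ has $N$ electrons. The statements on its energy follow from Lemma~\ref{lem:energy}, Proposition~\ref{prop:LO} and \eqref{eq:split}. It remains to prove \eqref{eq:GW} and $\mu\le0$.

Let $f\in L^2$, $z\in\C\setminus\R$ and $\psi_n=\wt G_n(z)f\in\fh_n$. Then $\psi_n$ converges weakly in $L^2$ to $\psi=\wt G(z)f$, and
\begin{equation}\label{eq:weak}
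\big\langle\phi,\big(z+\mu_n-F_n-\wt\Sigma_n(z)\big)\psi_n\big\rangle=\langle\phi,f\rangle\qquad\text{for all }\phi\in\fh_n .
\end{equation}
Taking $\phi=\psi_n$ shows that $\psi_n$ is bounded in $H^1$. By \eqref{eq:norms} and the compactness of $U_\rho$ on $H^1$, we have $U_{\rho_n}(\psi_n-\psi)\to0$. By \eqref{eq:Sigmabound} and Lemma~\ref{lem:continuity},
\[
\langle\phi,\wt\Sigma_n(z)\psi_n\rangle\to\langle\phi,\wt\Sigma(z)\psi\rangle
\]
for fixed $\phi\in\bigcup_k\fh_k$. The other terms in \eqref{eq:weak} converge by \eqref{eq:norms}. Thus $(z+\mu-F-\wt\Sigma(z))\psi=f$ holds weakly, and then $\psi\in H^2$. This operator is injective, since its imaginary part divided by $\Im z$ is at least $\id$. This proves \eqref{eq:GW}.

Suppose that $\mu>0$. Let $f_j(x)=j^{-3/2}f(x/j)e^{\ii k\cdot x}$, with $f\in C_c^\infty$ normalized and $|k|^2=\mu$. By Hardy's inequality and the compactness of the exchange term, $(F-\mu/2)f_j\to0$. By \eqref{eq:U} and \eqref{eq:Sigmabound}, $\wt\Sigma(z)f_j\to0$. Equation \eqref{eq:GW} then gives $\langle f_j,\wt G(z)f_j\rangle\to(z+\mu/2)^{-1}$. The corresponding probability measures on $\R$ converge to the Dirac mass at $-\mu/2<0$, so $\langle f_j,\gamma f_j\rangle\to1$. This is impossible, since $\gamma$ is compact and $f_j$ converges weakly to zero.
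\end{proof}

\section{Conclusion}

We have shown that the fully self-consistent GW equations have a solution with a positive spectral function for all neutral molecules and positive ions. The solution is a limit of finite-basis solutions, each of which minimizes an energy over a set of trial states. Its energy is at most the real spin-restricted Hartree--Fock energy, and it satisfies a Lieb--Oxford inequality.

Several questions are not settled here. We do not prove uniqueness, nor the convergence of the iterations used in practice. We do not show that the solution has a gap or that $\mu<0$, and a fractionally occupied Fermi level is not excluded. We also do not prove that every solution of the GW equations comes from our trial states, which would identify $I(N)$ with the lowest energy among all solutions. Finally, the minimum principle makes it possible to compare energies of different geometries, and it would be natural to use it to study the dissociation of H$_2$ in self-consistent GW.

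\appendix
\section{Notation}

\begin{center}
\begin{tabular}{ll}
$\sG_\pm$, $\wt G$ & Particle and hole measures, Green's function \eqref{eq:lehmann}\\
$\gamma$, $\rho$, $F$ & Density matrix per spin, total density, Fock operator\\
$\cV$ & Real potentials in $\dot H^1(\R^3)$\\
$\sK$, $\wt K$ & Polarizability, with the sign reversed \eqref{eq:Ktilde}\\
$\sD$, $\wt D$ & Screened response, with the sign reversed \eqref{eq:Dtilde}\\
$\sS_\pm$, $\wt\Sigma$ & Correlation self-energy\\
$\cC$, $\cX$ & Correlation and exchange-correlation forms\\
$\sigma=(u,\Phi,\Theta)$ & Trial state, subject to \eqref{S1}--\eqref{S4}\\
$X_H$, $\Psi^H_t$ & Vector field and flow of a Hamiltonian \eqref{eq:flow}\\
$\cE$, $\cE_0$ & Energy with and without the nuclei \eqref{eq:energy}\\
$I(N)$ & Infimum of the energy \eqref{eq:I}
\end{tabular}
\end{center}

\end{document}
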